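\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Genotypes without the classification\\ of Roquette $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Barker's Genotype Theorem says that, in characteristic zero,
each irreducible representation of a finite $p$-group is tightly induced
from a Roquette subquotient, unique up to isomorphism. We give a short
proof from Clifford theory and the Mackey formula. It treats all primes
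alike, does not use the classification of the Roquette $p$-groups, and
calculates no character field, splitting field or Schur index.

\smallskip
\noindent 2020 {\it Mathematics Subject Classification.}
Primary: 20C15; Secondary: 20D15.

\smallskip
\noindent {\it Keywords:} genotype, tight induction, Roquette $p$-group.
\end{abstract}

\section{Introduction and conclusions}

Throughout, $p$ is a prime, $G$ is a finite $p$-group and $\KK$ is a field
of characteristic zero. Following Barker \cite{Bar06}, we shorten
``irreducible representation'' to {\bf irrep}, and we use one symbol for a
module and its character. A finite $p$-group is {\bf Roquette} when it has
no non-cyclic normal abelian subgroup.

Put $n=|G|$. Inside an algebraic closure of $\KK$, let $\QQ_n$ be the field
generated by the $n$-th roots of unity, and let $\Gamma=\Gal(\QQ_n/\QQ)$.
For $H\leq G$, two $\KK H$-irreps are {\bf Galois conjugate} when an element
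of $\Gamma$ carries the character of one to the character of the other. A
$\KK G$-irrep $\psi$ is {\bf tightly induced} from a $\KK H$-irrep $\phi$
when $\psi=\ind_H^G(\phi)$ and $\res_H^G(\psi)-\phi$ contains no Galois
conjugate of $\phi$, not even $\phi$ itself. An irrep of a subquotient $H/K$
is regarded as an irrep of $H$ by inflation. Our purpose is to prove the
following result, \cite[1.1]{Bar06}.

\begin{thm}[Genotype Theorem]\label{genotype}
Let $\psi$ be a $\KK G$-irrep.

\smallskip
\noindent{\bf (1)} Some Roquette subquotient $H/K$ of $G$ has a faithful
$\KK$-irrep $\phi$ from which $\psi$ is tightly induced.

\smallskip
\noindent{\bf (2)} Each such subquotient has only one such irrep $\phi$.

\smallskip
\noindent{\bf (3)} Any two such subquotients are isomorphic.
\end{thm}

One calls $H/K$ a {\bf genetic subquotient} for $\psi$, its isomorphism class
the {\bf genotype}, and $\phi$ the {\bf germ}. As recounted in \cite{Bar06},
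existence over $\QQ$ goes back to Witt \cite{Wit52} and Roquette
\cite{Roq58}, uniqueness over $\QQ$ to Bouc \cite{Bou04}, and the complex
case to Kronstein \cite{Kro66}.

Barker has two proofs. The first transports the theorem of Bouc or Kronstein
to $\KK$ by means of a Field-Changing Theorem, which in turn rests on the
classification of the Roquette $p$-groups into cyclic, dihedral,
semidihedral and quaternion families. The second calculates minimal splitting
fields family by family, and uses them to tell the groups apart. Over $\QQ$,
Bouc \cite[9.6.1]{Bou10} shows that two genetic subquotients $H/K$ and
$H'/K'$ are, after conjugation, the same quotient of $H\cap H'$. His route
passes through the structure of the four families and a group-theoretic
characterization of the genetic subquotients. Bouc--Th\'evenaz \cite{BT12}
approach uniqueness through stabilizing bisets, again with the help of the
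classification.

The closest antecedent of our argument is Bouc's, from which we borrow the
idea of comparing two subquotients on $H\cap H'$ by the Mackey formula. We
make two simplifications. Firstly, we change the field by restricting
scalars to $\QQ$, which makes the reduction a formality. Secondly, we replace
all inspection of the four families by one inequality, (\ref{key}) below.
The inequality needs only one of the two subquotients to be Roquette, so it
yields a stronger form of part (3).

\begin{thm}[Subquotient Theorem]\label{subquotient}
Let $H/K$ be a genetic subquotient for a $\KK G$-irrep $\psi$. If $\psi$ is
tightly induced from an irrep of a subquotient $H'/K'$ of $G$, then $H/K$ is
isomorphic to a subquotient of $H'/K'$.
\end{thm}

We assume only textbook material: elementary properties of $p$-groups,
Frobenius reciprocity, the Mackey formula, Clifford's Theorem, and the
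description of $\KK$-characters recalled at the start of the next section.

\section{Galois conjugacy and Roquette $p$-groups}

Let $H\leq G$. Given $\KK$-representations $\mu$ and $\nu$ of groups
containing $H$, we write
$$\la\mu,\nu\ra_H=\frac{1}{|H|}\sum_{h\in H}\mu(h^{-1})\,\nu(h)
  =\dim_\KK\Hom_{\KK H}(\mu,\nu).$$
Regard $\Gamma_\KK=\Gal(\KK\QQ_n/\KK)$ as a subgroup of $\Gamma$. Recall
\cite[9.21]{Isa76} that, as for any finite group, the character of a
$\KK H$-irrep is a positive integer multiple of the sum of one
$\Gamma_\KK$-orbit of absolutely irreducible characters.

On a $\KK H$-irrep $\phi$, exactly one primitive central idempotent $f$ of
$\QQ H$ acts as the identity, and the others act as zero. We say that $\phi$
{\bf belongs} to $f$, and we write $\phi_\QQ$ for the unique $\QQ H$-irrep
belonging to $f$. The absolutely irreducible characters belonging to $f$ are
the constituents of $\phi_\QQ$, so they form one $\Gamma$-orbit. In
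particular, the Galois conjugates of $\phi$ belong to $f$.

If we forget the scalars outside $\QQ$, then $\phi$ becomes a module for the
simple algebra $\QQ Hf$. It is therefore a direct sum of copies of
$\phi_\QQ$, possibly infinitely many. Hence $\Ker(\phi)=\Ker(\phi_\QQ)$.

The next lemma is all that we need to know about Roquette $p$-groups. The
case $N=R$ is familiar, as is the use of a self-centralizing cyclic subgroup;
see \cite[9.3.5]{Bou10} and \cite[2.5, 2.8]{Bar06}. Note that a non-trivial
Roquette $p$-group has cyclic centre. So it has a unique central subgroup $Z$
of order $p$, and $Z$ lies in every non-trivial normal subgroup.

\begin{lem}\label{roquette}
Let $N$ be a non-trivial normal subgroup of a Roquette $p$-group $R$. Then
there is only one $\QQ N$-irrep on which $Z$ acts non-trivially.
\end{lem}

\begin{proof}
Choose $A$ maximal among the abelian normal subgroups of $R$ with
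$Z\leq A\leq N$. Then $A$ is cyclic. Also $C_N(A)=A$, for otherwise the normal
subgroup $C_N(A)/A$ of $R/A$ would contain a non-trivial central element $xA$
of $R/A$, and $\la A,x\ra$ would contradict the choice of $A$.

Let $\theta$ be a $\CC N$-irrep on which $Z$ acts non-trivially. Some linear
constituent $\lambda$ of $\res_A^N(\theta)$ is non-trivial on $Z$, hence
faithful. Its stabilizer in $N$ is thus $C_N(A)=A$, and Clifford's Theorem
gives $\theta=\ind_A^N(\lambda)$. The faithful linear characters of a cyclic
group are all Galois conjugate, hence so are all these irreps $\theta$.
Consequently, any $\QQ N$-irrep that is non-trivial on $Z$ has every such
$\theta$ as a constituent. But distinct $\QQ N$-irreps are orthogonal, so they
share no complex constituent.
\end{proof}

\section{Tight induction and restriction of scalars}

Suppose that a $\KK G$-irrep $\psi$ is induced from a $\KK H$-irrep $\phi$.
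By Frobenius reciprocity, $\phi$ has multiplicity $1$ in $\res_H^G(\psi)$ if
and only if
\begin{equation}\label{norm}
\la\psi,\psi\ra_G=\la\phi,\phi\ra_H .
\end{equation}
So (\ref{norm}) is necessary for tightness. When $\KK=\QQ$ it is also
sufficient, since $\phi$ is then its own only Galois conjugate. For general
$\KK$, there is the following criterion.

\begin{lem}\label{criterion}
Let $\psi=\ind_H^G(\phi)$ be a $\KK G$-irrep, and let $\phi$ belong to $f$.
The induction is tight if and only if $f\psi\cong\phi$ as $\KK H$-modules.
\end{lem}

\begin{proof}
The condition $f\psi\cong\phi$ says that no irrep belonging to $f$ occurs in
$\res_H^G(\psi)-\phi$. So it implies tightness.

Conversely, suppose that the induction is tight, yet an irrep $\phi'$
belonging to $f$ occurs in $\res_H^G(\psi)-\phi$. The $\Gamma_\KK$-orbits
associated with $\phi$ and $\phi'$ lie in a single orbit of the abelian group
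$\Gamma$. So, as class functions, $\phi'=r\cdot{}^\sigma\!\phi$ for some
$\sigma\in\Gamma$ and some positive rational number $r$. Let $d$ be the common
value in (\ref{norm}), and let $k$ be the multiplicity of $\psi$ in
$\ind_H^G(\phi')$. Comparing degrees, $k\leq r$. On the other hand,
$$r^2d=\la\phi',\phi'\ra_H\leq\la\phi',\psi\ra_H=kd .$$
Thus $0<r^2\leq k\leq r$. As $k$ is an integer, $r=1$. So $\phi'$ is a Galois
conjugate of $\phi$, contrary to tightness.
\end{proof}

We can now obtain as much of the Field-Changing Theorem \cite[3.5]{Bar06} as
we require.

\begin{lem}[Scalar Restriction Lemma]\label{scalars}
Let $K\trianglelefteq H\leq G$. A $\KK G$-irrep $\psi$ is tightly induced from
a faithful $\KK$-irrep of $H/K$ if and only if $\psi_\QQ$ is tightly induced
from a faithful $\QQ$-irrep of $H/K$.
\end{lem}

\begin{proof}
A module that induces to an irrep is irreducible. So, by Lemma
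\ref{criterion}, the condition on $\psi$ holds if and only if $\QQ H$ has a
primitive central idempotent $f$ such that
$$\psi=\bigoplus_{gH\subseteq G}gf\psi
  \qquad\mbox{and}\qquad \mbox{$H$ acts on $f\psi$ with kernel $K$.}$$
The same goes for $\psi_\QQ$. The displayed conditions involve only the action
of $\QQ G$, and they hold for a $\QQ G$-module if and only if they hold for a
non-empty direct sum of copies of it. As a $\QQ G$-module, $\psi$ is such a
sum of copies of $\psi_\QQ$.
\end{proof}

\section{Genotypes and germs}

The proof of existence is the classical Clifford reduction of Witt and
Roquette. We include it for completeness.

\begin{proof}[Proof of parts (1) and (2) of Theorem \ref{genotype}]
For part (1), Lemma \ref{scalars} allows us to take $\KK=\QQ$. Choose
$H\leq G$ minimal such that $\psi$ is tightly induced from a $\QQ H$-irrep
$\phi$, and put $K=\Ker(\phi)$. Let $A/K$ be a normal abelian subgroup of
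$H/K$. Let $\eta$ be an isotypic component of $\res_A^H(\phi)$, with
stabilizer $T$ in $H$. By Clifford's Theorem, $\eta$ is a $\QQ T$-irrep that
induces to $\phi$. Being a whole isotypic component for $A$, it occurs only
once in $\res_T^H(\phi)$. Hence
$\la\eta,\eta\ra_T=\la\phi,\phi\ra_H=\la\psi,\psi\ra_G$, and $\psi$ is tightly
induced from $\eta$. By minimality $T=H$, so $\res_A^H(\phi)$ is isotypic. The
image of $\QQ A$ in $\End_\QQ(\phi)$ is therefore a commutative simple
algebra, that is, a field. The finite group $A/K$ embeds in its unit group, so
$A/K$ is cyclic. Thus $H/K$ is Roquette.

For part (2), with $\KK$ arbitrary, let $\phi$ and $\phi'$ be germs of $\psi$
at the same genetic subquotient $H/K$. Then $\phi_\QQ$ and $\phi'_\QQ$ are
faithful $\QQ$-irreps of $H/K$. They coincide, trivially if $H=K$ and by Lemma
\ref{roquette} otherwise. So $\phi$ and $\phi'$ belong to the same idempotent
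$f$, and Lemma \ref{criterion} gives $\phi\cong f\psi\cong\phi'$.
\end{proof}

We come to the main step.

\begin{proof}[Proof of Theorem \ref{subquotient}]
Let $\phi$ be the germ of $\psi$ at $R=H/K$, and let $\psi$ be tightly induced
from the irrep $\phi'$ of $H'/K'$. Enlarging $K'$, we may assume that
$K'=\Ker(\phi')$. By Lemma \ref{scalars}, we may then assume that $\KK=\QQ$.

If $H'=K'$, then $\psi$ is an irreducible permutation representation, so
$\psi$ and $\phi$ are trivial and $R=1$. If $H'\neq K'$, then $H'/K'$ has a
subgroup of order $p$. This settles the case $|R|\leq p$. From now on,
$|R|>p$.

Put $d=\la\psi,\psi\ra_G$. By (\ref{norm}),
$d=\la\phi,\phi\ra_H=\la\phi',\phi'\ra_{H'}$. The Mackey formula gives
$$d=\la\ind_H^G(\phi),\ind_{H'}^G(\phi')\ra_G
   =\sum_{HgH'\subseteq G}\la\phi,{}^g\phi'\ra_{H\cap{}^g\!H'} .$$
So, after replacing $(H',K',\phi')$ with a $G$-conjugate, the subgroup
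$D=H\cap H'$ satisfies
$$0<\la\phi,\phi'\ra_D\leq d .$$

We claim that $DK=H$. Otherwise, $DK$ lies in a maximal subgroup $M$ of $H$.
Then $M/K$ is normal of index $p$ in $R$, and it is non-trivial because
$|R|>p$. Let $\xi$ be a $\QQ M$-irrep occurring in $\res_M^H(\phi)$. The
central subgroup $Z$ of $R$ fixes no non-zero vector of the faithful irrep
$\phi$. Hence it fixes none of $\xi$ and, being central, none of
$\ind_M^H(\xi)$. Applying Lemma \ref{roquette} with $N=M/K$ and with $N=R$, we
obtain
$$\res_M^H(\phi)=a\,\xi ,\qquad \ind_M^H(\xi)=b\,\phi$$
for positive integers $a$ and $b$. Comparing degrees, $ab=p$. By Frobenius
reciprocity, $a\la\xi,\xi\ra_M=bd$.

The space $\Hom_{\QQ D}(\xi,\phi')$ is non-zero, since
$a\la\xi,\phi'\ra_D=\la\phi,\phi'\ra_D$. Composition makes it a left vector
space over the division ring $\End_{\QQ H'}(\phi')$ and a right vector space
over the division ring $\End_{\QQ M}(\xi)$. So its $\QQ$-dimension is at least
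that of each ring. Therefore
\begin{equation}\label{key}
d\;\geq\;a\,\la\xi,\phi'\ra_D
 \;\geq\;a\max\bigl(\la\phi',\phi'\ra_{H'},\,\la\xi,\xi\ra_M\bigr)
 \;=\;\max(a,b)\,d .
\end{equation}
This forces $a=b=1$, contradicting $ab=p$. The claim follows.

As $DK=H$, the restriction of $\phi$ to $D$ is irreducible. As
$\la\phi,\phi'\ra_D>0$, it occurs in the restriction of $\phi'$. Comparing
kernels, $D\cap K'\leq D\cap K$. So the group $H/K\cong D/(D\cap K)$ is a
quotient of $D/(D\cap K')$, which embeds in $H'/K'$.
\end{proof}

By Theorem \ref{subquotient}, each of two genetic subquotients for $\psi$ is
isomorphic to a subquotient of the other. Being finite, they are isomorphic.
That is part (3) of Theorem \ref{genotype}, which is now proved in full.

We close with an example showing why both division rings appear in
(\ref{key}). Let $R=D_{16}$. Its faithful $\QQ$-irrep $\phi$ has degree $4$.
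When $M\cong D_8$, the irrep $\xi$ has degree $2$ and $(a,b)=(2,1)$, so the
contradiction comes from the endomorphisms of $\phi'$. When $M\cong C_8$, it
has degree $4$ and $(a,b)=(1,2)$, so the contradiction comes from the
endomorphisms of $\xi$. The proof never has to decide which alternative holds,
and that is why it needs no list of the Roquette $p$-groups.

\end{document}
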